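\documentclass[12pt,a4paper]{amsart}

\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsthm,amssymb,hyperref,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dif}{\mathrm{D}}
\newcommand{\Nbbb}{\mathbb{N}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert #1\rvert_t}

\begin{document}
\title[A short proof of the Gevrey implicit mapping theorem]
{A short proof of the quantitative \\ Gevrey class implicit mapping theorem}
\author{Claude}
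\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorem of Harbrecht, Schmidlin
and Schwab which bounds the Fr\'echet derivatives of a mapping between
Banach spaces that is implicitly defined by an $s$-Gevrey residual
equation. We obtain exactly their constants, for every $s\geq1$. The
proof applies a truncated Taylor seminorm to the equation once, and then
chooses the radius so that the seminorm of the unknown mapping takes a
prescribed value. It needs no Fa\`a di Bruno formula, no induction over
the order of differentiation and no enumerative combinatorics.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Error estimates for quadrature methods in uncertainty quantification
rest on bounds for all derivatives of the solution of an operator
equation with respect to its data. For nonlinear equations, such bounds
are often found by an induction over the order of differentiation,
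which has to be set up with care if the Gevrey index is to be preserved.
Chernov and L\^e \cite{CL23} do this for semilinear elliptic problems
with the help of falling factorials. Harbrecht, Schmidlin and Schwab
\cite[Theorem~6]{HSS23} treat a general residual equation $R(d,u)=0$ in
Banach spaces, and show with explicit constants that the
data-to-solution mapping is $s$-Gevrey if $R$ is. They derive a
recursion from the Fa\`a di Bruno formula and reduce it, by induction
and an inequality for products of factorials, to the recursion of the
Schr\"oder--Hipparchus numbers. These numbers are then estimated by a
second induction, based on a three-term recurrence from the literature.

In qualitative form, the theorem is older and holds for more general
ultradifferentiable classes. It is due to Komatsu \cite{Kom79}, with
proofs in Banach spaces by Yamanaka \cite{Yam89} and Koike \cite{Koi96}.
Koike's proof, as adapted by Rainer and Schindl
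\cite[Lemma~2 and Proposition~2]{RS16}, first estimates the inverse of
the derivative by a Neumann series and the Fa\`a di Bruno formula, and
then bounds a recursion by a multinomial sum. For analytic mappings,
related quantitative results belong to Smale's $\gamma$-theory, see
Dedieu, Kim, Shub and Tisseur \cite{DKST03}. The number $3-\sqrt8$ that
appears below is familiar from that theory.

The argument closest to ours is that of P\"oschel
\cite[Theorem~5.2]{Poe16}. He replaces the Fa\`a di Bruno formula by
seminorms of Taylor series, in the tradition of Cauchy's majorants,
truncates the series of the inverse mapping, and absorbs the nonlinear
term. We use these three ideas. His result is qualitative and
finite-dimensional, and, as his seminorms contain the weights of the
class, it relies on a weighted composition lemma and on inequalities for
products of weights \cite[Lemmas~3.2, 3.6 and~4.1]{Poe16}. We avoid
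these by another known device: up to a fixed order, the weights are
bounded by a geometric sequence whose ratio depends on that order. To
our knowledge this goes back to Komatsu; see the proof of
\cite[Proposition~1]{RS16} for an instance.

\subsection{Layout}
Section~\ref{sec:implicit} contains the setting and the complete proof
of the main result, Theorem~\ref{thm:main}. Section~\ref{sec:sharper},
which is not needed for that proof, extracts better constants from the
same argument. We conclude in Section~\ref{sec:conclusion}.

\subsection{Contributions}
An absorption argument faces a circularity: the nonlinear terms can only
be absorbed if the seminorm of the unknown mapping is small, and this
seminorm is what one wants to estimate. Our contributions are the
following.
\begin{enumerate}
\item We remove the circularity by \emph{prescribing the value of the
seminorm and estimating the radius} at which it is attained. This
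reduces \cite[Theorem~6]{HSS23}, with its exact constants, to Taylor's
formula, the product rule and one geometric series.
\item By prescribing other values, we show that these constants can be
improved. This answers a question raised in \cite[Section~5]{HSS23}.
\end{enumerate}

\subsection{Notation}
We write $\Nbbb^*=\{1,2,\ldots\}$. All Banach spaces are real, and
products carry the maximum norm, as in \cite{HSS23}. The space
$\Bcal^r(\Xcal;\Ycal)$ of bounded $r$-linear mappings has the norm
\[
  \norm{M}=\sup\bigl\{\norm{M[x_1,\ldots,x_r]} :
  \norm{x_1},\ldots,\norm{x_r}\leq1\bigr\},
\]
and $M[x^r]$ abbreviates $M[x,\ldots,x]$. Fr\'echet derivatives $\Dif^r$
are always measured in this norm. The partial derivatives with respect
to the first and second argument are $\Dif_1$ and $\Dif_2$.

\section{Regularity of implicit mappings}
\label{sec:implicit}

\subsection{Residual equation}
Let $\Dcal\neq\{0\}$, $\Ucal$ and $\Rcal$ be Banach spaces, let
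$D\subset\Dcal$ and $U\subset\Ucal$ be open, and let
$R\in C^\infty(D\times U;\Rcal)$. Suppose that $R(d^\star,u^\star)=0$
and that $\Dif_2R(d^\star,u^\star)$ is an isomorphism. The classical
implicit mapping theorem \cite[Chapter~XIV, Theorem~2.1]{Lang93} then
provides an open neighbourhood $D^\star\subset D$ of $d^\star$ and a
locally unique $C^\infty$-mapping $S^\star\colon D^\star\to U$ with
$S^\star(d^\star)=u^\star$ and
\begin{equation}\label{eq:residual}
  R\bigl(d,S^\star(d)\bigr)=0\quad\text{for all }d\in D^\star.
\end{equation}
As in \cite{HSS23}, this is our starting point, and the task is to bound
the derivatives of $S^\star$. We need only the following part of
\cite[Assumption~1]{HSS23}.

\begin{assumption}\label{ass:gevrey}
There are constants $s,\alpha,\varsigma,\digamma\geq1$ such that, at
every point $x=(d,S^\star(d))$ with $d\in D^\star$, the operator
$\Dif_2R(x)$ is an isomorphism and
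\[
  \norm{(\Dif_2R(x))^{-1}}\leq\alpha,\qquad
  \norm{\Dif^rR(x)}\leq(r!)^s\varsigma\digamma^r
  \quad\text{for all }r\in\Nbbb^*.
\]
\end{assumption}

\subsection{Taylor expansion of the residual equation}
Fix $d\in D^\star$ and an order $n\geq2$, and put $x=(d,S^\star(d))$ and
$A=\Dif_2R(x)$. Differentiating \eqref{eq:residual} once gives
\begin{equation}\label{eq:first}
  \Dif S^\star(d)=-A^{-1}\Dif_1R(x).
\end{equation}
For small $h\in\Dcal$, we consider the increment along the graph of
$S^\star$ and the nonlinear part of $S^\star$,
\begin{align*}
  g(h)&:=\bigl(h,\,S^\star(d+h)-S^\star(d)\bigr),\\
  w(h)&:=S^\star(d+h)-S^\star(d)-\Dif S^\star(d)[h].
\end{align*}
We have $R(x+g(h))=R(x)=0$ and $g(h)=O(\norm{h})$, while
\eqref{eq:first} shows that $\Dif R(x)[g(h)]=Aw(h)$. Hence, Taylor's
formula for $R$ at $x$ reads
\begin{equation}\label{eq:taylor}
  w(h)=-\sum_{r=2}^n\frac{1}{r!}A^{-1}\Dif^rR(x)[g(h)^r]
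  +o(\norm{h}^n).
\end{equation}

\subsection{Regularity estimates}

\subsubsection{A truncated Taylor seminorm}
For $t>0$ and a $C^n$-mapping $f$ from a neighbourhood of $0\in\Dcal$
into a Banach space $\Xcal$, we set
\[
  \tn{f}:=\sum_{k=0}^n\frac{\norm{\Dif^kf(0)}}{k!}\,t^k .
\]
This is a seminorm in $f$ and a polynomial in $t$. In particular, it is
finite for every $t>0$, however small the domain of $f$ may be. It has
two standard properties.

\begin{lemma}\label{lem:seminorm}
If $f(h)=o(\norm{h}^n)$, then $\tn{f}=0$. Moreover, for every $f$ and
every $M\in\Bcal^r(\Xcal;\Ycal)$, we have
$\tn{M[f^r]}\leq\norm{M}\,\tn{f}^r$.
\end{lemma}

\begin{proof}
The first claim is the uniqueness of Taylor expansions. For the second,
let $F$ be a $C^n$-mapping whose values are bounded linear operators on
$\Xcal$. By the product rule,
\[
  \frac{\norm{\Dif^k(Ff)(0)}}{k!}\leq\sum_{i+j=k}
  \frac{\norm{\Dif^iF(0)}}{i!}\,\frac{\norm{\Dif^jf(0)}}{j!},
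\]
so that $\tn{Ff}\leq\tn{F}\tn{f}$. Starting from the constant mapping
$M$, we apply this to each of the $r$ arguments in turn.
\end{proof}

\subsubsection{$s$-Gevrey regularity}
We can now prove \cite[Theorem~6]{HSS23}.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:gevrey} hold and let $c:=3+\sqrt8$. Then, for
all $n\in\Nbbb^*$,
\[
  \sup_{d\in D^\star}\norm{\Dif^nS^\star(d)}
  \leq(n!)^s\tilde\varsigma\tilde\digamma^n,
  \quad\text{where}\quad
  \tilde\varsigma:=\frac{1}{c\alpha\varsigma\digamma^2},\quad
  \tilde\digamma:=c\alpha^2\varsigma^2\digamma^3 .
\]
\end{theorem}

\begin{proof}
With $K:=\alpha\varsigma\digamma\geq1$, the asserted bound equals
$(n!)^sK(cK^2\digamma)^{n-1}$. For $n=1$, it follows from
\eqref{eq:first}. We therefore fix $n\geq2$ and $d\in D^\star$.

We have $g(0)=0$ and $1\leq\norm{\Dif g(0)}\leq K$. For $k\geq2$, both
$\Dif^kg(0)$ and $\Dif^kw(0)$ have the norm $\norm{\Dif^kS^\star(d)}$.
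Thus, for all $t>0$,
\begin{equation}\label{eq:split}
  t\leq\tn{g}\leq Kt+\tn{w}.
\end{equation}
Next, set $\gamma:=K\digamma\,(n!)^{(s-1)/(n-1)}$. The number
$(r!)^{1/(r-1)}$ is the geometric mean of $2,\ldots,r$, so it increases
with $r$. Applying Lemma~\ref{lem:seminorm} and
Assumption~\ref{ass:gevrey} to \eqref{eq:taylor}, we therefore get, for
all $t>0$,
\begin{equation}\label{eq:key}
  \tn{w}\leq\sum_{r=2}^nK\digamma^{r-1}(r!)^{s-1}\tn{g}^r
  \leq\tn{g}\sum_{r=2}^n\bigl(\gamma\tn{g}\bigr)^{r-1}.
\end{equation}

The polynomial $t\mapsto\tn{g}$ vanishes at $0$ and is unbounded by
\eqref{eq:split}. We may thus \emph{choose $t>0$ such that}
\[
  \gamma\tn{g}=1-\frac{1}{\sqrt2}.
\]
Summing the geometric series in \eqref{eq:key} gives
$\tn{w}\leq(\sqrt2-1)\tn{g}$, and then \eqref{eq:split} gives
\[
  Kt\geq(2-\sqrt2)\tn{g}=\frac{3-\sqrt8}{\gamma}=\frac{1}{c\gamma}.
\]
Since $\sqrt2-1<2-\sqrt2$, these two inequalities also show that
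$\tn{w}\leq Kt$. Keeping only the last term of $\tn{w}$, we conclude
that
\[
  \frac{\norm{\Dif^nS^\star(d)}}{n!}
  \leq\frac{K}{t^{n-1}}
  \leq K(cK\gamma)^{n-1}
  =(n!)^{s-1}K(cK^2\digamma)^{n-1}. \qedhere
\]
\end{proof}

\begin{remark}
To bound $\Dif^nS^\star(d)$, we have used only that $R$ is of class
$C^n$ and that Assumption~\ref{ass:gevrey} holds at this one $d$ and for
$r\leq n$. The proof therefore also covers finite smoothness, as well as
the pointwise form of the theorem that is used in the applications in
\cite{HSS23}.
\end{remark}

\section{Sharper bounds}
\label{sec:sharper}
The value $1-1/\sqrt2$ was chosen because it maximises
$\theta-\theta^2/(1-\theta)$ on $(0,1)$. If we work with the first sum
in \eqref{eq:key} instead of the second, other choices do better.

\begin{proposition}\label{prop:sharper}
Let Assumption~\ref{ass:gevrey} hold and let
$K=\alpha\varsigma\digamma$. Then, for all $n\in\Nbbb^*$,
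\begin{equation}\label{eq:sharper}
  \sup_{d\in D^\star}\norm{\Dif^nS^\star(d)}\leq(n!)^sK
  \Bigl(K\digamma\bigl(\sqrt K+\sqrt{K+1}\bigr)^2\Bigr)^{n-1}.
\end{equation}
If $s>1$, then in addition
\begin{equation}\label{eq:rate}
  \limsup_{n\to\infty}\biggl(\sup_{d\in D^\star}
  \frac{\norm{\Dif^nS^\star(d)}}{(n!)^s}\biggr)^{1/n}\leq K\digamma .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $n\geq2$. Put $m_r:=(r!)^{(s-1)/(r-1)}$, let
$\theta\in(0,1)$ and choose $t$ such that $\digamma m_n\tn{g}=\theta$.
The first inequality in \eqref{eq:key} becomes
\[
  \tn{w}\leq q_n\tn{g},\qquad
  q_n:=K\sum_{r=2}^n\Bigl(\frac{\theta m_r}{m_n}\Bigr)^{r-1}
  \leq\frac{K\theta}{1-\theta},
\]
where $q_n$ does not depend on $d$. If $q_n\leq1/2$, then
\eqref{eq:split} yields $Kt\geq(1-q_n)\tn{g}\geq\tn{w}$, and as before
\begin{equation}\label{eq:general}
  \norm{\Dif^nS^\star(d)}\leq\frac{n!\,K}{t^{n-1}}
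  \leq(n!)^sK\Bigl(\frac{K\digamma}{\theta(1-q_n)}\Bigr)^{n-1}.
\end{equation}
For $\theta=1-\sqrt{K/(K+1)}$, we have
\[
  q_n\leq\sqrt{K(K+1)}-K\leq\frac12,\qquad
  \theta(1-q_n)\geq\bigl(\sqrt{K+1}-\sqrt K\bigr)^2,
\]
which proves \eqref{eq:sharper}. If $s>1$, then $m_n\to\infty$, so that
$q_n\to0$ for every fixed $\theta$ by dominated convergence. By
\eqref{eq:general}, the left-hand side of \eqref{eq:rate} is at most
$K\digamma/\theta$, and it remains to let $\theta\to1$.
\end{proof}

Since $(\sqrt K+\sqrt{K+1})^2<cK$ for $K>1$, the rate
$\tilde\digamma=cK^2\digamma$ of Theorem~\ref{thm:main} is not optimal
when $K>1$ or $s>1$.

\section{Conclusion}
\label{sec:conclusion}
We have derived the quantitative Gevrey class implicit mapping theorem
from the two scalar inequalities \eqref{eq:split} and \eqref{eq:key},
evaluated at one suitably chosen radius. Each derivative is estimated on
its own, with no bounds for the intermediate orders, and the Gevrey
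index enters only through the monotonicity of a geometric mean. As the
constants are unchanged, the applications to semilinear elliptic
equations in \cite{HSS23} can be based on this proof as they stand. We
do not claim that the improved bounds of
Proposition~\ref{prop:sharper} are best possible.

\end{document}
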